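\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\mathbf s}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cut}{cut}

\begin{document}
\title[The Littlewood--Richardson problem]{Quantum affine algebras and the\\ Littlewood--Richardson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a quantum affine algebra, twisted or untwisted, of any type other than $A_1^{(1)}$. We prove that it is NP-hard to decide whether a given simple finite-dimensional module is a composition factor of the tensor product of two others, and \#P-hard to compute its multiplicity. We also prove that the saturation property fails, and that no saturation factor restores it. All of this holds already when the three modules are real. In type $A_1^{(1)}$, by contrast, the composition factors are described by explicit linear inequalities.
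\end{abstract}

\maketitle

\section{Introduction}
The decomposition of tensor products is among the oldest questions about finite-dimensional representations of quantum affine algebras; see \cite{CH} for a survey of these representations. In type $A$ the same question governs parabolic induction for $p$-adic general linear groups and the multiplication of dual canonical bases \cite{CP96,LNT}.

Let $\g$ be an affine Kac--Moody algebra and $\cc$ the category of finite-dimensional integrable $U_q'(\g)$-modules. The simple objects $L(m)$ of $\cc$ are labelled by dominant monomials $m$, or equivalently by Drinfeld polynomials \cite{CP95,CP98}. We are concerned with the Jordan--H\"older multiplicities
\[ c(m_1,m_2;m_3):=[L(m_1)\otimes L(m_2):L(m_3)]. \]
By the \emph{Littlewood--Richardson problem} for $\cc$ we mean the problem of describing these numbers, and first of all the triples for which they are non-zero.

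For a simple Lie algebra the corresponding problem has a very satisfactory answer. The multiplicities $c(\lambda_1,\lambda_2;\lambda_3)$ count the lattice points of explicit polytopes \cite{BZ}, and for a fixed Lie algebra they can be computed in polynomial time \cite{DM}. In type $A$ they are \emph{saturated} \cite{KT}: if $\lambda_1+\lambda_2-\lambda_3$ is in the root lattice and $c(N\lambda_1,N\lambda_2;N\lambda_3)\ne0$ for some $N\geq1$, then this holds for $N=1$. Non-vanishing is therefore decided by linear inequalities, in polynomial time even when the rank varies \cite{DM,MNS}. In other types there is still a \emph{saturation factor}, that is, one value of $N$, depending only on the Lie algebra, which works whenever any value does \cite{KM}.

Much less is known for $\cc$. Tensor products in type $A_1^{(1)}$ were analysed by Chari and Pressley \cite{CP91}; see \cite{FKR} for recent work. In simply-laced types Nakajima's algorithm \cite{Nak} determines every multiplicity in principle. When one factor is \emph{real}, meaning that its tensor square is simple, the product has simple head and simple socle \cite{KKKO}. In type $A$ there are irreducibility criteria for large families \cite{LM,BL}, and Gurevich \cite{Gur} has found all the composition factors of a product of two ladder representations. No general description of the composition factors has been available, even for two real modules in type $A_2^{(1)}$.

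\medskip

The purpose of this paper is to show that the classical picture survives in type $A_1^{(1)}$ and in no other type. For every other fixed $\g$ we prove the following.
\begin{enumerate}[(1)]
\item It is NP-hard to decide whether $c(m_1,m_2;m_3)\neq0$, and \#P-hard to compute $c(m_1,m_2;m_3)$.
\item For every $M\geq1$ there are $m_1,m_2,m_3$ such that $c(m_1^N,m_2^N;m_3^N)\ne0$ if and only if $M$ divides $N$.
\end{enumerate}
The monomials in (1) are written in unary, and in both statements all three modules can be taken to be real. Statement (2) rules out any saturation factor, with no hypothesis from complexity theory. Both are consequences of Theorem \ref{main}, which realizes an arbitrary hitting set problem, together with its fractional relaxations, in a tensor product of two simple modules.

The nearest precedents known to us are Narayanan's theorem that Littlewood--Richardson coefficients are \#P-hard \cite{Nar}, and the theorem of Ikenmeyer, Mulmuley and Walter that positivity of Kronecker coefficients is NP-hard \cite{IMW}. In both of these the group grows with the input, whereas here the algebra is fixed.

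We use the monoidal categorification of cluster algebras introduced by Hernandez and Leclerc \cite{HL}, in the form stated as Theorem \ref{moncat}. In type $A_2^{(1)}$ this is published work of Qin \cite{Qin} and of Kashiwara, Kim, Oh and Park \cite{KKOP2}. For general $\g$ we rely on the preprint \cite{KKOP3}. The proof then has two steps. First, a bipartite subquiver of any seed gives a family of multiplicities which can be computed exactly, and whose non-vanishing is an integer programme (Lemma \ref{coefflem} and Proposition \ref{support}). Second, although the initial quiver is a strip of width two, its mutation class contains bipartite bands of any width, with cluster variables of polynomial size (Proposition \ref{band}). A band of this kind can carry a long string of bits past a sequence of tests.

Several questions are left open.
\begin{itemize}
\item We prove only lower bounds. Does the non-vanishing problem belong to NP?
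\item For the triples constructed here, the existence of some $N$ with $c(m_1^N,m_2^N;m_3^N)\neq0$ is a linear programme. Is this asymptotic problem tractable for all real modules?
\item Our factors are far from prime. Does the problem remain hard for prime modules?
\end{itemize}

\smallskip

Section \ref{background} collects what we need about $\cc$ and about cluster algebras. The multiplicities attached to bipartite subquivers are computed in \S\ref{bipartite}. The main theorem is stated in \S\ref{statement} and proved in \S\ref{proof}. In \S\ref{applications} we deduce (1) and (2), give an application to $p$-adic groups, and treat type $A_1^{(1)}$.

\section{Background: Simple modules and cluster monomials}\label{background}

\subsection{Simple modules and heights}\label{heights}
Let $q$ be an indeterminate. We work over an algebraic closure of $\C(q)$. The Grothendieck ring $\K$ of $\cc$ is the polynomial ring over $\Z$ in the classes of the fundamental modules $L(Y_{i,a})$ \cite{FR,Her}. A dominant monomial is a monomial in the $Y_{i,a}$. We identify it with the corresponding monomial in these generators of $\K$.

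Grade $\K$ by giving $Y_{i,a}$ the degree obtained by pairing its classical highest weight with the sum of the positive coroots. This is a positive integer. We call the degree of $f\in\K$ its \emph{height}, $\hgt f$. The tensor product of the fundamental modules occurring in $m$ contains $L(m)$ once, and its other composition factors have lower highest weights. Hence
\begin{equation}\label{top}
[L(m)]=m+(\text{terms of smaller height}).
\end{equation}
In particular, if $L(m)\otimes L(m')$ is simple then it is $L(mm')$. The right dual functor $\mathcal D$ induces a height-preserving automorphism of $\K$. It permutes the fundamental classes by a diagram involution combined with a fixed shift of the spectral parameter.

\subsection{Seeds}
A seed $\s$ consists of a finite quiver without loops or $2$-cycles, whose vertices are either exchangeable or frozen, and algebraically independent variables $x_k$ attached to the vertices. For $k$ exchangeable, put
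\[ I_k:=\prod_{j\to k}x_j,\qquad O_k:=\prod_{k\to j}x_j,\qquad y_k:=I_k/O_k. \]
The mutation $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, cancels $2$-cycles, and replaces $x_k$ by
\begin{equation}\label{exchange}
x_k'=\frac{I_k+O_k}{x_k}=\frac{O_k}{x_k}(1+y_k).
\end{equation}
It follows directly that
\begin{equation}\label{ymut}
y_k'=y_k^{-1},\qquad y_j'=y_j(1+y_k)^t\quad\text{if $j\neq k$ and there are $t\geq0$ arrows $j\to k$ and none $k\to j$.}
\end{equation}
Mutations at pairwise non-adjacent vertices commute, and for a set $S$ of such vertices we write $\mu_S$ for their composite. A \emph{cluster monomial} is a monomial in the variables of a single seed obtained by mutations. By the Laurent phenomenon \cite{FZ1}, it is a Laurent polynomial with integer coefficients in the variables of every such seed.

\subsection{A cluster algebra inside $\K$}
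From now until \S\ref{rankone}, we fix $\g$ not of type $A_1^{(1)}$. The simply-laced Dynkin diagram associated with $\g$ in \cite{KKOP2,KKOP3} then has at least two nodes. Choose two adjacent ones, called $1$ and $2$, and a complete duality datum arising from a Q-datum. The next theorem is the special case, for the sequence $(1,2,1,2,\dots)$, of the main results of \cite{KKOP3}. In it the $C_k$ are the classes of the affine cuspidal modules and the $M[k,l]$ those of the affine determinantial modules.

\begin{thm}[\cite{KKOP3}]\label{moncat}
There are classes $M[k,l]\in\K$ of simple modules, for $1\leq k\leq l$ with $l-k$ even, with the following properties. Put $C_k:=M[k,k]$ and $M[k+2,k]:=1$.
\begin{enumerate}[(i)]
\item $C_{k+3}=\mathcal DC_k$.
\item For $k<l$,
\[ M[k+2,l]\,M[k,l-2]=M[k,l]\,M[k+2,l-2]+M[k+1,l-1]. \]
\item Let $r\geq3$, and let $\s_r$ have vertices $1,\dots,r$, of which $r-1$ and $r$ are frozen, arrows
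\[ k\to k+1,\qquad k+2\to k, \]
and variables $x_k=M[1,k]$ for $k$ odd and $x_k=M[2,k]$ for $k$ even. Then $\s_r$ is a seed, and every cluster monomial of the cluster algebra it generates is the class of a real simple module.
\end{enumerate}
\end{thm}

Part (ii) is the T-system and part (iii) is the monoidal categorification theorem. Part (i) is read off from the definition of the $C_k$ as the images of $T_{i_1}\cdots T_{i_{k-1}}f_{i_k,0}$ in $\K$. Indeed, the braid symmetries of the bosonic extension satisfy $T_if_{i,p}=f_{i,p+1}$ and $T_iT_jf_{i,p}=f_{j,p}$ for $\{i,j\}=\{1,2\}$, and the shift in $p$ corresponds to $\mathcal D$. In type $A_2^{(1)}$ the $M[k,l]$ are the classes of Kirillov--Reshetikhin modules.

All seeds below are mutation equivalent to some $\s_r$. In $\s_r$ the variable of largest index in $y_k$ is $x_{k+2}$, so the $y_k$ are algebraically independent. The same is then true in every seed, since mutation preserves the rank of the exchange matrix \cite{BFZ}.

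\section{Motivation, and bipartite subquivers}\label{bipartite}
The multiplicity of a cluster monomial in a product is in general different from the corresponding Laurent coefficient. In this section we describe a situation in which the two agree, and in which the coefficient can be computed.

\begin{defn}
A \emph{bipartite pair} in a seed $\s$ is a pair $(A,B)$ of disjoint sets of exchangeable vertices such that every arrow with both ends in $A\cup B$ goes from $B$ to $A$ and has multiplicity one.
\end{defn}

Fix a seed $\s$ and a bipartite pair $(A,B)$ in it. The symbols $x_k,y_k,I_k,O_k$ and $b\to a$ refer to $\s$.

\subsection{Multiplicities as Laurent coefficients}
The proof of the next lemma is the divisibility argument used for upper bounds in \cite{BFZ}.

\begin{lem}\label{coefflem}
Let $V$ be a module whose class is a product of cluster monomials. Suppose that the Laurent expansion of $[V]$ in $\s$ contains no negative power of any $x_k$ with $k\notin B$. Then for every $p\geq0$, the simple module of class $x^p$ has multiplicity in $V$ equal to the coefficient of $x^p$ in $[V]$.
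\end{lem}
\begin{proof}
Write $[V]=\sum_{v\in\Z^B}P_v\prod_{b\in B}x_b^{v_b}$, where the $P_v$ are polynomials in the $x_k$, $k\notin B$. The binomials $I_b+O_b$, $b\in B$, involve only these same variables.

Fix $v$ and let $S=\{b:v_b<0\}$. Since $[V]$ is a Laurent polynomial in $\mu_S\s$, the quotient $P_v/\prod_{b\in S}(I_b+O_b)^{-v_b}$ is a Laurent polynomial. It is in fact a polynomial, because no variable divides $I_b+O_b$. Therefore $[V]$ is an integer combination of elements
\[ z\prod_{v_b\geq0}x_b^{v_b}\prod_{v_b<0}(x_b')^{-v_b}, \]
with $z$ a monomial in the $x_k$, $k\notin B$. These are distinct cluster monomials, so by Theorem \ref{moncat} their coefficients are Jordan--H\"older multiplicities. If $v_b<0$ for some $b$, every Laurent monomial of the displayed element contains a negative power of $x_b$. Thus the only one of these elements whose expansion contains $x^p$ is $x^p$ itself.
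\end{proof}

\subsection{A family of cluster monomials}
Let $A'\subset A$, $B'\subset B$ and $c\in\Z_{\geq0}^{B'}$. For $b\in B'$ put
\[ d_b:=c_b+\#\{a\in A':b\to a\},\qquad \eta_b:=y_b\prod_{a\in A',\ b\to a}(1+y_a), \]
and put $d_b:=0$ for $b\in B\setminus B'$. Define
\begin{equation}\label{Fdef}
F:=\prod_{b\in B'}(1+\eta_b)^{c_b}\;\prod_{a\in A'}\frac{y_a+\prod_{b\in B',\,b\to a}(1+\eta_b)}{1+y_a}.
\end{equation}
The numerator indexed by $a$ vanishes at $y_a=-1$. So $F$ is a polynomial in the $y_k$, $k\in A'\cup B'$. Its degree in each of them is at most $\sum_bd_b$.

\begin{prop}\label{Zprop}
Let $\tilde x_k$ be the variables of the seed $\mu_{A'}\mu_{B'}\mu_{A'}\s$. Then
\[ Z(A',B',c):=\prod_{a\in A'}\tilde x_a\prod_{b\in B'}\tilde x_b^{\,c_b}=x^gF \]
for a Laurent monomial $x^g$ with $g_b=-d_b$ for all $b\in B$.
\end{prop}
\begin{proof}
We use superscripts $(1)$ and $(2)$ for the seeds $\mu_{A'}\s$ and $\mu_{B'}\mu_{A'}\s$.

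In the first of these, the arrows between $A'$ and $B$ all point towards $B$, and there are still no arrows inside $A'$ or inside $B$. By \eqref{exchange} and \eqref{ymut}, for $a\in A'$ and $b\in B'$,
\[ x_a^{(1)}=\frac{O_a}{x_a}(1+y_a),\qquad y_a^{(1)}=y_a^{-1},\qquad y_b^{(1)}=\eta_b. \]
Hence
\[ \tilde x_b=\frac{O_b^{(1)}}{x_b}(1+\eta_b), \]
where $O_b^{(1)}$ is a monomial in the $x_k$ with $k\notin A'\cup B$.

In the second seed the arrows between $A'$ and $B'$ point towards $A'$ again, and those from $A'$ to $B\setminus B'$ are unchanged. There are no arrows inside $A'$. We have $y_a^{(2)}=y_a^{-1}\prod_{b\in B',\,b\to a}(1+\eta_b)$, and so
\[ \tilde x_a=\frac{O_a^{(2)}}{x_a^{(1)}}\bigl(1+y_a^{(2)}\bigr)
=\frac{O_a^{(2)}x_a}{I_a}\cdot\frac{y_a+\prod_{b\in B',\,b\to a}(1+\eta_b)}{1+y_a}. \]
Here $O_a^{(2)}$ is a monomial in the $x_k$ with $k\notin A'\cup B'$. For $b\in B\setminus B'$ it contains $x_b$ to the same power as $I_a$ does. So, for $b\in B$, the exponent of $x_b$ in $O_a^{(2)}x_a/I_a$ is $-1$ if $b\in B'$ and $b\to a$, and is $0$ otherwise. Multiplying these expressions gives the result.
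\end{proof}

For $f\in\Z^{B'}$ and $\alpha\in\Z^{A'}$, write
\[ f(a):=\sum_{b\in B',\,b\to a}f_b,\qquad \alpha(b):=\sum_{a\in A',\,b\to a}\alpha_a. \]

\begin{prop}\label{support}
Let $N\geq1$, $u\in\Z_{\geq0}^{A'}$ and $f\in\Z_{\geq0}^{B'}$, and suppose that $u_a\geq N$ and $f(a)\geq N$ for all $a\in A'$. The coefficient of $\prod_ay_a^{u_a}\prod_by_b^{f_b}$ in $F^N$ is
\begin{equation}\label{coefficient}
\sum_{\alpha\in\{0,\dots,N\}^{A'}}\ \prod_{a\in A'}\binom N{\alpha_a}\binom{f(a)-N}{u_a-\alpha_a}\prod_{b\in B'}\binom{Nd_b-\alpha(b)}{f_b}.
\end{equation}
It is non-negative, and it is positive if and only if
\begin{align}
f(a)&\geq u_a&&\text{for all }a\in A',\label{cond1}\\
f_b&\leq Nc_b+\sum_{a\in A',\,b\to a}\min\bigl(N,\,f(a)-u_a\bigr)&&\text{for all }b\in B'.\label{cond2}
\end{align}
\end{prop}
\begin{proof}
Expanding the $N$th powers of the numerators in \eqref{Fdef} gives
\[ F^N=\sum_\alpha\prod_a\binom N{\alpha_a}y_a^{\alpha_a}(1+y_a)^{-N}\prod_b(1+\eta_b)^{Nd_b-\alpha(b)}. \]
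Since $\prod_b\eta_b^{f_b}=\prod_by_b^{f_b}\prod_a(1+y_a)^{f(a)}$, we obtain \eqref{coefficient}. All its binomial coefficients have non-negative upper entries, so all its terms are non-negative.

As $u_a\geq N$, the factor indexed by $a$ is non-zero exactly when
\[ N-\min\bigl(N,\,f(a)-u_a\bigr)\leq\alpha_a\leq N. \]
Such an $\alpha_a$ exists if and only if $f(a)\geq u_a$. The factor indexed by $b$ is non-zero exactly when $f_b\leq Nc_b+\sum_{a\in A',\,b\to a}(N-\alpha_a)$. This is easiest to satisfy when every $\alpha_a$ is as small as possible, and it then reads \eqref{cond2}.
\end{proof}

Condition \eqref{cond2} is the one that matters. When $N=1$ and $f_b=c_b+1$, it says that \emph{at least one} of the inequalities \eqref{cond1} at the neighbours of $b$ is strict. A single vertex of the quiver can thus impose a disjunction.

\section{Covering problems and statement of main result}\label{statement}

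\subsection{Covers}
A \emph{covering datum} consists of integers $1\leq\kappa\leq n$ and a list $E_1,\dots,E_h$, with $h\geq1$, of subsets of $\{1,\dots,n\}$. For $N\geq1$, an \emph{$N$-fold cover} is a vector $w\in\{0,1,\dots,N\}^n$ such that
\[ \sum_{i=1}^nw_i=N\kappa,\qquad \sum_{i\in E_\rho}w_i\geq N\quad(1\leq\rho\leq h). \]
A $1$-fold cover is the same thing as a set of $\kappa$ elements which meets every $E_\rho$. We call it \emph{exact} if it meets every $E_\rho$ in just one element.

\subsection{Encoding of monomials}
Only finitely many variables $Y_{i,a}$ occur in $C_1,C_2,C_3$. Every variable that we use has the form $\mathcal D^tY$, with $Y$ one of these and $t\geq0$. We encode it by the pair $(Y,t)$, with $t$ in unary. A dominant monomial is encoded by listing its factors, with repetitions. Lower bounds for this encoding hold a fortiori for the binary one. Constants in polynomial bounds may depend on $\g$.

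\subsection{Main result}
\begin{thm}\label{main}
Let $\g$ be of any affine type other than $A_1^{(1)}$. There is an algorithm which, given a covering datum, constructs dominant monomials $m_1,m_2,m_3$ with the following properties, in time polynomial in $n$ and $h$.
\begin{enumerate}[(i)]
\item The modules $L(m_1)$, $L(m_2)$, $L(m_3)$ are real.
\item For every $N\geq1$, one has $c(m_1^N,m_2^N;m_3^N)\neq0$ if and only if there is an $N$-fold cover.
\item If all $1$-fold covers are exact, then $c(m_1,m_2;m_3)$ is $2^{(\kappa+1)h}$ times their number.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{proof}
In \S\ref{bandsec} we find a bipartite band of arbitrary width in the mutation class of $\s_r$. In \S\ref{sizesec} we check that its variables are small and easy to compute. The three modules are defined in \S\ref{modulesec}, and the multiplicities are evaluated in \S\ref{endsec}.

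\subsection{Wide bands from a narrow strip}\label{bandsec}
\begin{prop}\label{band}
Let $T,W\geq1$. For some $r=O(T+W)$ there is a seed $\s$, mutation equivalent to $\s_r$, with distinct exchangeable vertices $a_1,\dots,a_T,b_1,\dots,b_{T+W}$ such that the arrows between them are precisely
\[ b_j\to a_p\qquad\text{for }p\leq j\leq p+W, \]
each with multiplicity one. The quiver of $\s$ and the dominant monomials of its variables can be computed, in unary, in time polynomial in $T+W$.
\end{prop}

We prove the first assertion here and the second in \S\ref{sizesec}.

The rule defining the arrows of $\s_r$ is invariant under translation. So we may relabel its vertices by an interval of integers of length $O(T+W)$ which contains, well inside it, all the vertices named below.

First mutate at the exchangeable vertices of the form $5p+3$. Their neighbourhoods are disjoint. The vertex $3$ has arrows from $2$ and $5$, and arrows to $1$ and $4$. Mutation at $3$ therefore cancels the arrows $1\to2$, $4\to2$ and $4\to5$, and creates an arrow $5\to1$. Now put
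\[ v_{2p}:=5p,\qquad v_{2p+1}:=5p+1,\qquad b_p:=5p+2. \]
In the resulting seed, which we call the \emph{comb}, the only arrows between these vertices are
\[ v_{2p-1}\longleftarrow v_{2p}\longrightarrow v_{2p+1},\qquad b_p\longrightarrow v_{2p}. \]
We retain the $b_p$ with $1\leq p\leq T+W$, and the $v_j$ with $-W\leq j\leq 2T+3W$. The latter form the \emph{spine}.

Next perform $W$ rounds of mutation: at the even-numbered vertices of the spine, then at the odd-numbered ones, and so on. We claim that after $t\leq W$ rounds the arrows between retained vertices are the following, each with multiplicity one:
\begin{align*}
v_j&\to v_{j\pm1}&&\text{for }j\equiv t \pmod 2,\\
b_p&\to v_j&&\text{for }j\equiv t\pmod2,\quad|j-2p|\leq t,\\
v_j&\to b_p&&\text{for }j\not\equiv t\pmod2,\quad|j-2p|\leq t-1.
\end{align*}
This holds for $t=0$. The next round mutates at the $v_j$ with $j\equiv t$. Among retained vertices, each of these receives arrows only from the $b_p$ and sends arrows only along the spine. So the only new arrows have the form $b_p\to v_i$ with $i\not\equiv t$. There are two of them if $|i-2p|\leq t-1$, and then one cancels against $v_i\to b_p$. There is one if $|i-2p|=t+1$, and none otherwise. After reversing the arrows at the mutated vertices we have the claim for $t+1$.

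Let $\s$ be the seed reached after $W$ rounds, and put $a_p:=v_{2p+W}$. There is an arrow $b_j\to a_p$ exactly when $|2p+W-2j|\leq W$, that is, when $p\leq j\leq p+W$.

\subsection{Size of the seed}\label{sizesec}
We begin with $\s_r$.

\begin{lem}\label{initial}
The variables of $\s_r$ have height $O(r)$, and their dominant monomials can be computed in time polynomial in $r$.
\end{lem}
\begin{proof}
Let $\Delta[k,l]$ be the determinant of the matrix $(t_{ij})$, indexed by $i,j\in\{k,k+2,\dots,l\}$, whose non-zero entries are
\[ t_{i+2,i}=1,\qquad t_{ii}=C_i,\qquad t_{i,i+2}=C_{i+1},\qquad t_{i,i+4}=1. \]
Deleting the first row and last column leaves a unitriangular matrix. Deleting the last row and first column leaves the transpose of the matrix defining $\Delta[k+1,l-1]$. The Desnanot--Jacobi identity therefore shows that $\Delta$ satisfies the recursion of Theorem \ref{moncat}(ii). Since $\K$ is a domain, $M[k,l]=\Delta[k,l]$.

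By Theorem \ref{moncat}(i), the $C_k$ are shifts of three fixed polynomials. This gives the bound on heights, and shows that $C_1,\dots,C_r$ involve only $O(r)$ generators $Y$ of $\K$. Assign the first $O(r)$ primes $\pi_Y$ to these generators and substitute $Y\mapsto\pi_Y\tau^{\hgt Y}$. The determinants, which now lie in $\Z[\tau]$, can be computed in polynomial time. By \eqref{top}, the dominant monomial is read off from the factorization of the leading coefficient.
\end{proof}

Now compare the terms of greatest height in an exchange relation $x_kx_k'=I_k+O_k$. By \eqref{top}, the heights of $I_k$ and $O_k$ are different, and the dominant monomials of $x_k$ and $x_k'$ multiply to that of the higher of the two. So dominant monomials can be updated along any sequence of mutations, and
\begin{equation}\label{htexchange}
\hgt x_k+\hgt x_k'=\max(\hgt I_k,\hgt O_k).
\end{equation}

Define the \emph{size} of a seed to be the largest among its number of vertices, its arrow multiplicities and the heights of its variables. By \eqref{htexchange} and the mutation rule, one operation $\mu_S$ takes a seed of size $\sigma$ to a seed of size $O(\sigma^3)$. In particular the comb has size polynomial in $r$. This estimate is too weak for $W$ rounds, and we use the following instead.

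\begin{lem}
There is a bound $H$, polynomial in $r$, on the heights of all variables obtained from the comb by mutations in the spine.
\end{lem}
\begin{proof}
The spine is an alternating path, with $\ell$ vertices say. Freezing all other vertices gives a cluster algebra of type $A_\ell$. By \cite[\S12]{FZ2}, its cluster variables correspond to the diagonals of a polygon with $\ell+3$ vertices. Any two crossing diagonals satisfy an exchange relation, and each side of their quadrilateral which is a diagonal occurs in one of the two monomials of that relation.

Number the vertices $0,\dots,\ell+2$ in zigzag order, so that the initial triangles are $\{j,j+1,j+2\}$. The initial diagonals are the $(j,j+1)$, $1\leq j\leq\ell$, and their flips are the $(j-1,j+2)$. All of these have polynomially bounded height. Any other diagonal is $(i,j)$ with $j\geq i+4$. It is a side of the quadrilateral whose diagonals are $(i,j-1)$ and $(j-3,j)$. By \eqref{htexchange},
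\[ \hgt x_{(i,j)}\leq\hgt x_{(i,j-1)}+\hgt x_{(j-3,j)}. \]
By induction on $j$, the height of $x_{(i,j)}$ is at most the sum of the heights of the $\ell$ flips.
\end{proof}

Every variable has height at least $1$. So \eqref{htexchange} shows that, throughout the $W$ rounds, all arrows at vertices of the spine have multiplicity at most $2H$. Each of the at most $Wr$ mutations then changes any other multiplicity by at most $4H^2$. All the intermediate seeds therefore have polynomial size, and Proposition \ref{band} is proved. \qed

\subsection{The three modules}\label{modulesec}
Fix a covering datum and put $\nu:=n+2$. Let $\s$ be the seed of Proposition \ref{band} with $W=3\nu$ and $T=6h\nu$. Set
\[ B:=\{\beta_j:1\leq j\leq2h\nu\},\qquad\text{where }\beta_j:=b_{3j}. \]
We call $\beta_j$ a \emph{bit} if $j$ is congruent modulo $\nu$ to one of $1,\dots,n$, a \emph{spacer} if $j\equiv n+1$, and a \emph{counter} if $j\equiv0$. Let $B_1$ consist of the bits and counters, and $B_2$ of the bits and spacers.

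We use three kinds of vertices $a_p$. For $1\leq j\leq(2h-1)\nu+1$, put
\[ a_j^+:=a_{3j-2},\qquad a_j^-:=a_{3j-1}. \]
Both have the $\nu$ neighbours $\beta_j,\dots,\beta_{j+\nu-1}$ in $B$, namely $n$ bits, one spacer and one counter. For $1\leq\rho\leq h$ and $i\in E_\rho$, define the \emph{test}
\[ t_{\rho,i}:=a_{3j},\qquad\text{where }j=(2\rho-2)\nu+i. \]
Its neighbours in $B$ are $\beta_j,\dots,\beta_{j+\nu}$. The only counter among these is
\[ \gamma_\rho:=\beta_{(2\rho-1)\nu}. \]
Tests with different values of $\rho$ have no common neighbour in $B$.

Let $A_1$ consist of the $a_j^+$ and the tests, let $A_2$ consist of the $a_j^-$, and put $A:=A_1\sqcup A_2$. Then $(A,B)$ is a bipartite pair. Define $e\in\Z^B$ and $o\in\Z^A$ by
\[
e_b:=\begin{cases}1&\text{if $b$ is a bit,}\\2&\text{otherwise,}\end{cases}
\qquad
o_a:=\begin{cases}\kappa+2&\text{if }a\in A_1,\\n-\kappa+2&\text{if }a\in A_2.\end{cases}
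\]
Let $c^1\in\Z^{B_1}$ and $c^2\in\Z^{B_2}$ be the restrictions of $e$, with the one exception that
\[ c^1_{\gamma_\rho}:=1\qquad(1\leq\rho\leq h). \]
For $i=1,2$, Proposition \ref{Zprop} gives a cluster monomial
\[ Z_i:=Z(A_i,B_i,c^i)=x^{g^i}F_i. \]

Consider the Laurent monomial
\[ X:=x^{g^1+g^2}\prod_{a\in A}y_a^{o_a}\prod_{b\in B}y_b^{e_b}. \]
Let $b\in B$ have $\delta$ neighbours in $A$. Then $\delta\geq2$. The exponent of $x_b$ in $y_a$ is $1$ for each such neighbour $a$, and $x_b$ does not occur in the other $y_k$, $k\in A\cup B$. Moreover $o_a\geq2$ for all $a$, and $g_b^1+g_b^2\geq-\delta-2$ by Proposition \ref{Zprop}. So the exponent of $x_b$ in $X$ is at least $2\delta-\delta-2\geq0$.

Choose $D\geq0$ such that no exponent of $X$, and no exponent of a Laurent monomial of $Z_1Z_2$, is less than $-D$. Put
\[ z_i:=\prod_{k\notin A_i\cup B}x_k^D\qquad(i=1,2). \]
The variables in $z_i$ are untouched by the mutations which produce $Z_i$, so $z_iZ_i$ is a cluster monomial. Since $A_1$ and $A_2$ are disjoint, $z_1z_2$ is divisible by $x_k^D$ for every $k\notin B$. Hence $z_1z_2X$ is a cluster monomial of $\s$. By Theorem \ref{moncat}, we can define $m_1,m_2,m_3$ by
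\[ [L(m_1)]=z_1Z_1,\qquad[L(m_2)]=z_2Z_2,\qquad[L(m_3)]=z_1z_2X. \]
These modules are real, which is part (i) of Theorem \ref{main}.

The seeds containing $Z_1$ and $Z_2$ are each three operations $\mu_S$ away from $\s$, so they have polynomial size. The vectors $g^i$ are given explicitly in the proof of Proposition \ref{Zprop}, and the degrees of the $F_i$ are polynomially bounded. A suitable $D$ of polynomial size can thus be written down. By \S\ref{sizesec}, the monomials $m_1,m_2,m_3$ can be computed in polynomial time.

\subsection{The multiplicities}\label{endsec}
Let $N\geq1$. Powers of cluster monomials are cluster monomials, so $[L(m_i^N)]=[L(m_i)]^N$. By the choice of $D$, Lemma \ref{coefflem} applies to $L(m_1^N)\otimes L(m_2^N)$. Since the $y_k$ are algebraically independent, it shows that $c(m_1^N,m_2^N;m_3^N)$ is the coefficient of
\[ \prod_{a\in A}y_a^{No_a}\prod_{b\in B}y_b^{Ne_b} \]
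in $F_1^NF_2^N$. The polynomial $F_i$ involves only the $y_k$ with $k\in A_i\cup B_i$. Therefore
\begin{equation}\label{convolution}
c(m_1^N,m_2^N;m_3^N)=\sum_{f+f'=Ne}R_1(f)\,R_2(f').
\end{equation}
Here $f\geq0$ is supported on $B_1$, $f'\geq0$ is supported on $B_2$, and $R_i(f)$ denotes the coefficient of $\prod_{a\in A_i}y_a^{No_a}\prod_by_b^{f_b}$ in $F_i^N$.

In this sum $f$ equals $2N$ on counters and $0$ on spacers, and it takes values in $\{0,\dots,N\}$ on bits. Every vertex of $A$ is adjacent to a counter and to a spacer. So $f(a),f'(a)\geq2N$ for all $a\in A$, and Proposition \ref{support} applies to both factors, with $u=No$. In particular all terms of \eqref{convolution} are non-negative.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $f_j:=f_{\beta_j}$. Condition \eqref{cond1} at $a_j^+$ and at $a_j^-$ reads
\[ f(a_j^+)\geq N(\kappa+2),\qquad f'(a_j^-)\geq N(n-\kappa+2). \]
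The two left-hand sides add up to $N(n+4)$, and so do the two right-hand sides. These conditions therefore hold for all $j$ if and only if
\[ f_j+f_{j+1}+\dots+f_{j+\nu-1}=N(\kappa+2)\qquad\text{for all }1\leq j\leq(2h-1)\nu+1. \]
Equivalently, $f$ is periodic with period $\nu$, and the vector $w:=(f_1,\dots,f_n)$ has sum $N\kappa$. Assume from now on that this is so.

At a test we then have
\[ f(t_{\rho,i})-N(\kappa+2)=w_i\in\{0,\dots,N\}, \]
so \eqref{cond1} holds there. Condition \eqref{cond2} is automatic wherever $c^i_b=e_b$, since $f_b,f_b'\leq Ne_b$. It remains to impose \eqref{cond2} for $F_1$ at each $\gamma_\rho$. The neighbours $a_j^+$ of $\gamma_\rho$ contribute nothing to the right-hand side, and the tests adjacent to $\gamma_\rho$ are the $t_{\rho,i}$ with $i\in E_\rho$. The condition is thus
\[ 2N\leq N+\sum_{i\in E_\rho}w_i. \]
Hence $f\mapsto w$ is a bijection from the non-zero terms of \eqref{convolution} to the $N$-fold covers.
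\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $N=1$, and let $f$ correspond to an exact cover $w$. We evaluate \eqref{coefficient}. At a vertex $a$ where \eqref{cond1} is an equality, only $\alpha_a=1$ contributes, with factor $1$.

For $F_2$ this applies to every vertex of $A_2$. So $R_2(f')=\prod_{b\in B_2}\binom{e_b}{f_b'}=1$.

For $F_1$ it applies to every vertex of $A_1$ except, for each $\rho$, the unique test $t_{\rho,i}$ with $w_i=1$. Let $\alpha$ be the summation index at this test. The factor at $\gamma_\rho$ is $\binom{2-\alpha}{2}$, which forces $\alpha=0$. The factors at $\gamma_\rho$ and at the test are then both $1$. A bit $b$ adjacent to the test contributes $\binom2{f_b}$, and exactly $\kappa+1$ of these bits have $f_b=1$. No bit is adjacent to two of the $h$ exceptional tests, and all remaining factors are $1$.

Hence $R_1(f)=2^{(\kappa+1)h}$, and the result follows from \eqref{convolution}.
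\end{proof}

\section{Consequences, and the case of rank one}\label{applications}

\subsection{Hardness}
\begin{cor}\label{hard}
Fix $\g$ not of type $A_1^{(1)}$. It is NP-hard to decide whether $c(m_1,m_2;m_3)\neq0$, and \#P-hard to compute $c(m_1,m_2;m_3)$. Both statements remain true when the three modules are required to be real.
\end{cor}
\begin{proof}
Let the $E_\rho$ be the edges of a graph with $n$ vertices. A $1$-fold cover is then a vertex cover of size $\kappa$. Deciding whether one exists is NP-complete \cite{Karp}, so the first statement follows from Theorem \ref{main}(ii).

Next take a bipartite graph with $\kappa$ vertices on each side and $n\geq\kappa$ edges. For each of its $h=2\kappa$ vertices, let $E_\rho$ be the set of edges at that vertex. The $1$-fold covers are the perfect matchings, and they are all exact. Counting them is \#P-complete \cite{Val}, so the second statement follows from Theorem \ref{main}(iii).
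\end{proof}

Thus, unless $\mathrm P=\mathrm{NP}$, non-vanishing is not equivalent to the feasibility of any linear programme that can be written down in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, vanishing cannot always be certified by a short, efficiently checkable obstruction, such as a violated inequality of Horn type.

\subsection{Failure of saturation}
\begin{cor}
Fix $\g$ not of type $A_1^{(1)}$, and let $M\geq1$. There are real simple modules $L(m_1)$, $L(m_2)$, $L(m_3)$ such that
\[ c(m_1^N,m_2^N;m_3^N)\neq0\iff M\text{ divides }N. \]
\end{cor}
\begin{proof}
Take $n=2M$ and $\kappa=2$, and let the $E_\rho$ be all the subsets of size $M$. An $N$-fold cover $w$ has total $2N$, and its sum is at least $N$ both on $E_\rho$ and on the complement of $E_\rho$. So its sum on every $E_\rho$ is exactly $N$. This forces $w_i=N/M$ for all $i$. Conversely, this constant vector is an $N$-fold cover whenever it is integral. Now apply Theorem \ref{main}(ii).
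\end{proof}

\subsection{Parabolic induction}
Let $\mathbb F$ be a $p$-adic field. The irreducible representations $Z(\mathfrak m)$ of the groups $GL_d(\mathbb F)$ with cuspidal support in $\{|\cdot|^j:j\in\Z\}$ are labelled by multisegments $\mathfrak m$ \cite{Zel}. Their classes span a ring under parabolic induction.

Quantum affine Schur--Weyl duality \cite{CP96} gives a homomorphism from this ring to the ring $\K$ of type $A_2^{(1)}$; see also \cite{Gur}. It sends $Z(\mathfrak m)$ to zero if $\mathfrak m$ has a segment of length greater than $3$. Otherwise it sends $Z(\mathfrak m)$ to $L(m)$, where each segment of length $1$ or $2$ contributes one variable to $m$, and segments of length $3$ contribute nothing. The segments of lengths $1$ and $2$ correspond bijectively to the fundamental modules of the Hernandez--Leclerc category, which contains all the modules of Theorem \ref{moncat}.

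\begin{cor}
It is NP-hard to decide whether $Z(\mathfrak m_3)$ is a subquotient of $Z(\mathfrak m_1)\times Z(\mathfrak m_2)$, even when all segments of $\mathfrak m_1$ and $\mathfrak m_2$ have length at most $2$.
\end{cor}
\begin{proof}
Given $m_1,m_2,m_3$ from Theorem \ref{main} in type $A_2^{(1)}$, let $\mathfrak m_1,\mathfrak m_2,\mathfrak m_3'$ be the corresponding multisegments with segments of length at most $2$. Then $c(m_1,m_2;m_3)$ is the sum of the multiplicities of the $Z(\mathfrak m_3'+\mathfrak n)$ in $Z(\mathfrak m_1)\times Z(\mathfrak m_2)$, where $\mathfrak n$ consists of segments of length $3$. At most one $\mathfrak n$ gives the correct cuspidal support, and it is found by working from left to right. If there is none, the multiplicity is zero. Otherwise take $\mathfrak m_3=\mathfrak m_3'+\mathfrak n$. The result follows from Corollary \ref{hard}.
\end{proof}

By \cite{LNT}, the same numbers are structure constants of the dual canonical basis in type $A$ at $q=1$. Their non-vanishing is therefore NP-hard too, with the rank as part of the input.

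\subsection{Type $A_1^{(1)}$}\label{rankone}
Finally we check that the excluded type really is an exception. The criterion below is probably known to experts. It is a form of the uncrossing order on chord diagrams, cf.\ \cite{Lam}, and its proof is an argument with tight cuts of the kind familiar from \cite{OS}.

Spectral parameters in different cosets of $q^{2\Z}$ do not interact, so we fix one coset and write $Y_k:=Y_{aq^{2k}}$. To a \emph{chord} $(i,j)$, where $i<j$ are integers, attach the module $W_{ij}:=L(Y_{i+1}\cdots Y_{j-1})$. It is trivial when $j=i+1$. For a finite multiset $\alpha$ of chords, let $W_\alpha$ be the corresponding tensor product.

Two chords $(i,k)$ and $(j,l)$ \emph{cross} if $i<j<k<l$. By \cite{CP91}, the simple modules are the $W_\gamma$ with $\gamma$ non-crossing, and $\gamma$ is unique up to chords $(i,i+1)$. For crossing chords one has
\begin{equation}\label{ptolemy}
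[W_{ik}][W_{jl}]=[W_{ij}][W_{kl}]+[W_{il}][W_{jk}].
\end{equation}
Arrange a sufficiently long interval of integers around a circle. For an arc $S$ of this circle, let $\cut_\alpha(S)$ be the number of chords of $\alpha$ with exactly one end in $S$. Write $\gamma\leq\alpha$ if $\cut_\gamma(S)\leq\cut_\alpha(S)$ for every arc $S$, with equality when $S$ is a single point.

\begin{prop}
The composition factors of $W_\alpha$ are the modules $W_\gamma$ with $\gamma$ non-crossing and $\gamma\leq\alpha$.
\end{prop}
\begin{proof}
Replacing a crossing pair by either term on the right of \eqref{ptolemy} reduces the number of crossings. The first replacement lowers $\cut_\alpha(S)$ by $2$ if $S$ separates $\{i,j\}$ from $\{k,l\}$. The second does so if $S$ separates $\{j,k\}$ from $\{i,l\}$. All other cuts are unchanged. So every composition factor has the stated form.

Conversely, let $\gamma\leq\alpha$ be non-crossing. The differences $\cut_\alpha(S)-\cut_\gamma(S)$ are even. Call $S$ \emph{tight} if the difference is zero.

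Suppose first that $\alpha$ has a crossing. We claim that one of its two replacements is still $\geq\gamma$. If not, there are tight arcs $S$ and $S'$ which meet $\{i,j,k,l\}$ in $\{i,j\}$ and in $\{j,k\}$ respectively. They divide the circle into four arcs $Q_1\ni i$, $Q_2\ni j$, $Q_3\ni k$, $Q_4\ni l$. For any multiset of chords,
\begin{equation}\label{submod}
\cut(S)+\cut(S')=\cut(Q_2)+\cut(Q_4)+2\,\#\{\text{chords from $Q_1$ to $Q_3$}\}.
\end{equation}
Comparing this identity for $\alpha$ and for $\gamma$, we see that $\gamma$ has at least as many chords from $Q_1$ to $Q_3$ as $\alpha$ has, and so at least one. In the same way $\gamma$ has a chord from $Q_2$ to $Q_4$. These two chords cross, which is a contradiction.

By induction we may therefore assume that $\alpha$ is non-crossing, and we must show that $\gamma=\alpha$. If $\alpha$ is non-empty, it has a chord $(i,j)$ with no end of any chord strictly between $i$ and $j$. The cut inequality for the arc $[i,j]$ shows that $\gamma$ also contains $(i,j)$. Remove this chord from both and repeat.
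\end{proof}

Given $m_1,m_2,m_3$, let $\alpha$ be the union of non-crossing diagrams for $m_1$ and $m_2$. There is at most one candidate $\gamma$ for $m_3$, because the equalities at single points determine the multiplicities of the chords $(i,i+1)$, as integers, from left to right. The remaining conditions are homogeneous linear equalities and inequalities, polynomially many in number. In type $A_1^{(1)}$, therefore, non-vanishing can be decided in polynomial time, and saturation holds.

\end{document}
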